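\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Sp}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Weak Eshelby Conjecture in Lossy Anisotropic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study which inclusions in an anisotropic medium with complex coefficients carry a uniform field whenever the applied field is uniform. In $\R^d$, $d\ge3$, we prove that only ellipsoids do, provided the quadratic form of the background takes its values in a sector of opening at most $2\pi/d$. This settles the weak Eshelby conjecture for all anisotropic conducting dielectrics in three dimensions, and for all passive transversely isotropic viscoelastic solids. For the remaining three dimensional media, including elastic and viscoelastic solids of arbitrary anisotropy, we prove the conjecture for inclusions that are close in measure to an ellipsoid. The proofs rest on a double integral identity and require no regularity of the boundary.
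\end{abstract}

\section{Introduction}

Much of the theory of composites is built on the fact that an ellipsoidal inclusion responds to a uniform applied field with a uniform interior field \cite{Milton}. Eshelby established this in linear elasticity \cite{Esh57} and suggested that no other shape behaves in this way \cite{Esh61}. When uniformity is required for all applied fields, this assertion is known as the {\it weak Eshelby conjecture}. In time-harmonic problems at low frequency the equations keep their static form, but absorption makes their coefficients complex. Ellipsoids retain their uniformity property. In this paper we ask whether they are still the only shapes that have it when the background is both absorbing and anisotropic.

\bigskip
\noindent
Let $\Omega\subset\R^d$, $d\ge 3$, be a bounded domain, that is, a nonempty bounded connected open set, with characteristic function $\chi_\Omega$. For an applied field $a\in\R^d$ we consider
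\begin{equation}\label{eq:main}
\nabla\cdot\big(A+(A_1-A)\chi_\Omega\big)\nabla u=0\quad\mbox{in }\R^d,\qquad \nabla u-a\in L^2(\R^d).
\end{equation}
Here $A$ and $A_1$ are constant complex symmetric matrices, describing the background and the inclusion, and $A_1-A$ is invertible. We say that $\Omega$ has the {\it uniformity property} if, for every $a$, problem \eqref{eq:main} has a solution whose gradient is constant in $\Omega$.

We assume that the numbers $A\xi\cdot\xi$, $\xi\in\R^d\setminus\{0\}$, lie in an open half plane bounded by a line through the origin. (The dot always denotes the bilinear product.) Let $\Theta=\Theta(A)\in[0,\pi)$ be the opening of the smallest closed sector with vertex $0$ that contains them. After multiplying \eqref{eq:main} by a constant we may suppose that
\begin{equation}\label{eq:sector}
A\xi\cdot\xi\ne0\qquad\mbox{and}\qquad|\arg (A\xi\cdot\xi)|\le\Theta/2\qquad\mbox{for all }\xi\in\R^d\setminus\{0\}.
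\end{equation}
In particular $\Re A$ is positive definite. The basic example is a conducting dielectric. Its admittivity is $\sigma+\im\omega\epsilon$, with frequency $\omega>0$ and real symmetric matrices $\sigma\ge0$ and $\epsilon>0$, and so $\Theta\le\pi/2$. Since the field does not see sets of measure zero, we say that $\Omega$ {\it is an ellipsoid} if there is an open ellipsoid $E$ with $\Omega\subset E$ and $|E\setminus\Omega|=0$. If $\Omega$ is the interior of its closure, for instance if it is Lipschitz, this means $\Omega=E$.

The case $\Theta=0$ is classical. Then $A$ is a multiple of a real matrix, and a real change of variables turns the background operator into the Laplacian. The uniformity property says that the Newtonian potential of $\Omega$ is quadratic in $\Omega$. This characterizes ellipsoids by the theorem of Dive \cite{Dive} and Nikliborc \cite{Nik}, extended to all dimensions by DiBenedetto and Friedman \cite{DF}. The weak conjecture for real conductivities and for isotropic elasticity was proved by Kang and Milton \cite{KM} and by Liu \cite{Liu}, through this characterization. Yuan, Huang and Wang \cite{YHW} treated classes of real elastic media with cubic, transversely isotropic, orthotropic and monoclinic symmetry.

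We know of no corresponding result for $\Theta>0$, which is the situation as soon as $\sigma$ is not a multiple of $\epsilon$. The classical proofs first select an ellipsoid whose potential has the same interior Hessian as that of $\Omega$, and then compare the two sets, by a touching argument or through an obstacle problem. The recent solution of the neutral inclusion problem in \cite{JKL} follows the same plan. For $\Theta>0$ and $d=3$ the Hessian is a complex symmetric matrix subject to one complex linear constraint. It therefore involves ten real parameters, whereas the shape of an ellipsoid involves five. In addition, there is no maximum principle.

Our main result is that the conjecture holds whenever $\Theta\le2\pi/d$. The closest precedent for the proof comes from the strong form of the conjecture in real isotropic elasticity, where a single loading is used. For a range of loadings Song was able to dispense with the comparison ellipsoid (see the account in \cite{Mor}). Mortazavi \cite{Mor} derived Song's theorem from an integral identity for a nonnegative function that measures, by means of chords, the deviation of $\Omega$ from an ellipsoid. Our identity \eqref{eq:identity} is of the same kind. We prove it for an arbitrary complex central kernel, and we show that every anisotropic medium, conducting or elastic, supplies such a kernel.

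In Section \ref{sec:conc} we deduce the conjecture for transversely isotropic viscoelastic solids. We do not obtain the full conjecture when $d=3$ and $2\pi/3<\Theta<\pi$, nor for solids of general anisotropy. For all of these media we prove that there is no counterexample close in measure to an ellipsoid. Local rigidity results for the strong conjecture in isotropic solids are due to Zhang and Cui; see again \cite{Mor}.

\section{A Double Integral Identity and the Main Result}\label{sec:main}

We first express the uniformity property in terms of a potential. With the convention $\hat f(\xi)=\int f(x)e^{-\im x\cdot\xi}dx$, the function
\[
\Gamma(x)=\frac{\gamma}{d-2}\,(A^{-1}x\cdot x)^{1-d/2},\qquad \gamma=\frac1{|\Sp^{d-1}|\sqrt{\det A}},
\]
satisfies $-\nabla\cdot A\nabla\Gamma=\delta$ and $\hat\Gamma(\xi)=1/(A\xi\cdot\xi)$. For real positive definite $A$ this is standard, and it extends by analytic continuation to the convex set of symmetric matrices with $\Re A>0$. Powers of $A^{-1}x\cdot x$ are taken with the principal branch. We set $N=\Gamma*\chi_\Omega$.

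Suppose $u$ solves \eqref{eq:main} and $\nabla u=b$ is constant in $\Omega$. With $p=(A_1-A)b$ we have $-\nabla\cdot A\nabla u=p\cdot\nabla\chi_\Omega$, and the Fourier transform gives
\[
\nabla u=a+(D^2N)p.
\]
Let $V\subset\C^d$ be the complex subspace of those $b$ for which $(D^2N)(A_1-A)b$ is constant in $\Omega$. If $\Omega$ has the uniformity property, then the range of the linear map
\[
V\ni b\mapsto b-(D^2N)(A_1-A)b\,\big|_\Omega\in\C^d
\]
contains $\R^d$. Hence $V=\C^d$. Since $A_1-A$ is invertible and $\Omega$ is connected, it follows that
\begin{equation}\label{eq:quad}
N\mbox{ coincides in $\Omega$ with a polynomial of degree at most two.}
\end{equation}

The feature of $\Gamma$ that we use is that its flux is a scalar multiple of $x$:
\begin{equation}\label{eq:k}
-A\nabla\Gamma(x)=\gamma\,k(x)\,x,\qquad k(x)=(A^{-1}x\cdot x)^{-d/2}.
\end{equation}
Thus \eqref{eq:quad} implies that
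\begin{equation}\label{eq:affine}
F(x):=\int_\Omega k(x-y)(x-y)\,dy\quad\mbox{is an affine function of $x\in\Omega$.}
\end{equation}

For later use we derive the consequences of \eqref{eq:affine} for any complex valued $k$ that is even, smooth in $\R^d\setminus\{0\}$ and homogeneous of degree $-d$. We place the origin at the centroid of $\Omega$ and define
\[
\kappa=\int_{\Sp^{d-1}}k(e)\,de,\qquad \Sigma=\int_\Omega x\otimes x\,dx,\qquad K=\Sigma^{-1},\qquad H(z)=k(z)\,Kz\cdot z.
\]
The matrix $K$ is real and positive definite, and $H$ is even and locally integrable. In polar coordinates one finds $\nabla\cdot(k(z)z)=\kappa\delta$, so that $\nabla\cdot F=\kappa$ in $\Omega$. If we write $F(x)=Mx+F_0$ in $\Omega$, then $\tr M=\kappa$, and therefore
\[
\int_\Omega Kx\cdot F(x)\,dx=\tr(KM\Sigma)=\kappa.
\]
Inserting the definition of $F$ and symmetrizing in $x$ and $y$, we obtain
\begin{equation}\label{eq:sym}
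\frac12\int_\Omega\int_\Omega H(x-y)\,dy\,dx=\kappa.
\end{equation}

For $x\in\R^d$ let
\[
E_x=\{y\in\R^d:\ Ky\cdot y<Kx\cdot x\}.
\]
For almost every pair $(x,y)$ exactly one of the relations $y\in E_x$ and $x\in E_y$ holds. Since $H$ is even, \eqref{eq:sym} can be written as
\begin{equation}\label{eq:first}
\int_\Omega\int_{E_x\cap\Omega}H(x-y)\,dy\,dx=\kappa.
\end{equation}
We now compute the same integral with all of $E_x$ in place of $E_x\cap\Omega$. For $e\in\Sp^{d-1}$ and $t>0$, the point $x-te$ lies in $E_x$ if and only if $t<2(Kx\cdot e)/(Ke\cdot e)$. Moreover $H(te)\,t^{d-1}=t\,k(e)\,Ke\cdot e$. Because $k$ is even, this gives
\[
\int_{E_x}H(x-y)\,dy=2\int_{\Sp^{d-1}}k(e)\frac{(Kx\cdot e)_+^2}{Ke\cdot e}\,de=\int_{\Sp^{d-1}}k(e)\frac{(Kx\cdot e)^2}{Ke\cdot e}\,de.
\]
By the definition of $K$ we have $\int_\Omega(Kx\cdot e)^2dx=K\Sigma Ke\cdot e=Ke\cdot e$. Hence
\begin{equation}\label{eq:second}
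\int_\Omega\int_{E_x}H(x-y)\,dy\,dx=\kappa.
\end{equation}
Subtracting \eqref{eq:first} from \eqref{eq:second} we arrive at
\begin{equation}\label{eq:identity}
\int_\Omega\int_{E_x\setminus\Omega}k(x-y)\;K(x-y)\cdot(x-y)\,dy\,dx=0.
\end{equation}
The unknown complex matrix $M$ does not appear in this identity.

We return to the kernel \eqref{eq:k} and determine its phase. Let $x\in\R^d\setminus\{0\}$ and write $z=A^{-1}x=\xi+\im\eta$ with $\xi,\eta\in\R^d$. Since $x$ is real and $A$ is symmetric,
\[
\overline{A^{-1}x\cdot x}=Az\cdot\bar z=A\xi\cdot\xi+A\eta\cdot\eta.
\]
By \eqref{eq:sector} this number is nonzero, and $|\arg(A^{-1}x\cdot x)|\le\Theta/2$. If $\Theta=0$, then $k>0$. If $\Theta>0$, then neither of the two real quadratic forms $\Im(e^{\pm\im\Theta/2}A^{-1}x\cdot x)$ vanishes identically, since otherwise $A$ would be a multiple of a real matrix. Consequently $|\arg(A^{-1}x\cdot x)|<\Theta/2$, and so $|\arg k(x)|<d\Theta/4$, for almost every $x$. In either case
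\[
\Re k>0\quad\mbox{almost everywhere, provided }\Theta\le2\pi/d.
\]

Under this condition the real part of \eqref{eq:identity} shows that $|E_x\setminus\Omega|=0$ for almost every $x\in\Omega$, and hence for a dense set of $x\in\Omega$. Let $R=\sup_{x\in\Omega}Kx\cdot x$ and $E=\{y:Ky\cdot y<R\}$. Then $E$ is a countable union of such sets $E_x$, so $|E\setminus\Omega|=0$. On the other hand $\Omega$ is an open subset of $\overline E$, so $\Omega\subset E$. This proves our main result.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded domain in $\R^d$, $d\ge3$, and let $A$ be a complex symmetric matrix satisfying \eqref{eq:sector} with $\Theta\le2\pi/d$. If $\Gamma*\chi_\Omega$ coincides in $\Omega$ with a polynomial of degree at most two, then $\Omega$ is an ellipsoid. In particular, if $A_1-A$ is invertible and $\Omega$ has the uniformity property for \eqref{eq:main}, then $\Omega$ is an ellipsoid.
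\end{theorem}

\begin{remark}
The converse holds for every $\Theta<\pi$. Let $\Omega=\{y:Qy\cdot y<1\}$, and let $r(x,e)$ be the distance from $x\in\Omega$ to $\partial\Omega$ in the direction $-e$. Then $r(x,e)-r(x,-e)=2(Qx\cdot e)/(Qe\cdot e)$, so $F(x)=\int_{\Sp^{d-1}}k(e)\,e\,r(x,e)\,de$ is linear in $x$. By \eqref{eq:k} this gives \eqref{eq:quad}.
\end{remark}

\noindent
In three dimensions the theorem allows $\Theta\le 2\pi/3$. For conducting dielectrics it therefore places no restriction on the frequency or on the degree of anisotropy.

\begin{corollary}\label{cor:diel}
Let $d=3$ and $A=\sigma+\im\omega\epsilon$, where $\omega>0$, and $\sigma\ge0$ and $\epsilon>0$ are arbitrary real symmetric matrices. Let $A_1-A$ be invertible. Then every bounded domain with the uniformity property is an ellipsoid.
\end{corollary}

\noindent
The same conclusion holds for every passive permittivity, $\Im A\ge0$, whose real part is definite of either sign, and so for anisotropic metals as well. Passive media with indefinite real part are called hyperbolic \cite{Pod}. They are covered by Theorem \ref{thm:main} when the losses are large enough that $\Theta\le2\pi/3$.

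\section{Concluding Remarks}\label{sec:conc}

\subsection{Viscoelastic Solids}\label{sec:visco}

From now on $d=3$, and repeated indices are summed. Let $C$ be a complex tensor with $C_{ijkl}=C_{jikl}=C_{klij}$, such that
\begin{equation}\label{eq:C}
\Re C\mbox{ is positive definite on real symmetric matrices.}
\end{equation}
Real elastic solids are included. A uniform eigenstress $\tau=\tau^\top$ in $\Omega$ produces the displacement $u$ given by
\begin{equation}\label{eq:elast}
\nabla\cdot\big(Ce(u)-\tau\chi_\Omega\big)=0\quad\mbox{in }\R^3,\qquad \nabla u\in L^2(\R^3),
\end{equation}
where $e(u)$ is the symmetric gradient. Here the {\it uniformity property} means that $e(u)$ is constant in $\Omega$ for every $\tau$. In view of the formula
\begin{equation}\label{eq:korn}
\partial_j\partial_lv_i=\partial_je_{il}(v)+\partial_le_{ij}(v)-\partial_ie_{jl}(v),
\end{equation}
each such $u$ is then affine in $\Omega$.

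Suppose first that $C$ is transversely isotropic about the $x_3$ axis and passive, that is, $\Im C\ge0$. Then $A=\operatorname{diag}(C_{1212},C_{1212},C_{1313})$ has $\Theta(A)\le\pi/2$. The first two equations of \eqref{eq:elast} read
\[
\nabla\cdot A\nabla u_\alpha+\partial_\alpha\Big[(C_{1111}-C_{1212})(\partial_1u_1+\partial_2u_2)+(C_{1133}+C_{1313})\partial_3u_3\Big]=\tau_{\alpha j}\partial_j\chi_\Omega,\qquad\alpha=1,2.
\]
We eliminate the bracket by taking a curl. With $N$ the potential associated with $A$, this yields
\[
\partial_1u_2-\partial_2u_1=(\tau_{1j}\partial_2-\tau_{2j}\partial_1)\partial_jN.
\]
If $\Omega$ has the uniformity property, then the left hand side is constant in $\Omega$ for every symmetric $\tau$. Hence
\[
\partial_1\partial_2N,\qquad\partial_1\partial_3N,\qquad\partial_2\partial_3N,\qquad(\partial_1^2-\partial_2^2)N
\]
are constant in $\Omega$. All third derivatives of $N$ other than $\partial_3^3N$ therefore vanish in $\Omega$. So does $\partial_3^3N$, as we see by differentiating $\nabla\cdot A\nabla N=-1$. Thus \eqref{eq:quad} holds, and Theorem \ref{thm:main} gives the following.

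\begin{corollary}
Let $C$ be transversely isotropic, satisfy \eqref{eq:C}, and have $\Im C\ge0$. Then every bounded domain with the uniformity property for \eqref{eq:elast} is an ellipsoid.
\end{corollary}

Now let $C$ be any tensor satisfying \eqref{eq:C}. The acoustic matrix $\Lambda_{ik}(\xi)=C_{ijkl}\xi_j\xi_l$ is symmetric with positive definite real part for real $\xi\neq0$, and so is its inverse. Let $\mathcal G$ be the matrix function with Fourier transform $\Lambda^{-1}$, and put $U=\mathcal G*\chi_\Omega$. Up to a constant, the solution of \eqref{eq:elast} is $u_k=-\tau_{ij}\partial_jU_{ki}$. If $\Omega$ has the uniformity property, then $\partial_jU_{ki}+\partial_iU_{kj}$ is affine in $\Omega$ for all $i,j,k$. Applying \eqref{eq:korn} to the rows of $U$, we find that $U$ is a polynomial of degree at most two in $\Omega$.

The vector field $f_j=-C_{ijkl}\partial_l\mathcal G_{ki}$ is odd, smooth away from the origin and homogeneous of degree $-2$. Its Fourier transform is
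\[
\hat f_j(\xi)=-\im\,C_{ijkl}\xi_l(\Lambda^{-1})_{ki}=-\frac{\im}{2}\,\frac{\partial_{\xi_j}\det\Lambda}{\det\Lambda}.
\]
The curl of $\hat f$ vanishes for $\xi\ne0$. Being homogeneous of degree $-2$, it has no part supported at the origin either. Hence $x_if_j-x_jf_i=0$, that is, $f(x)=k(x)x$ with $k$ even and homogeneous of degree $-3$. Since $\det\Lambda$ has degree six, $\im\xi\cdot\hat f=3$, and so $\kappa=3$. Finally $f*\chi_\Omega$ is a combination of first derivatives of $U$, so it is affine in $\Omega$. Thus \eqref{eq:affine}, and with it \eqref{eq:sym} and \eqref{eq:identity}, holds in every solid. What we lack in general is control of the phase of $k$.

\subsection{Inclusions Close to an Ellipsoid}

We show that near an ellipsoid no condition on the phase of $k$ is needed. In both \eqref{eq:main} and \eqref{eq:elast} the uniformity property implies the following two statements, with kernels that depend only on the background and are smooth in $\R^3\setminus\{0\}$.
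\begin{enumerate}
\item[(i)] $G*\chi_\Omega$ is a polynomial of degree at most two in $\Omega$, where $G$ is real, even, homogeneous of degree $-1$, and $\hat G(\xi)>0$ for $\xi\ne0$.
\item[(ii)] Condition \eqref{eq:affine} holds, where $k$ is even, homogeneous of degree $-3$, and $\kappa\ne0$.
\end{enumerate}
For \eqref{eq:main} we take $G=\Re\Gamma$ and the kernel \eqref{eq:k}, for which $\kappa=1/\gamma$. For \eqref{eq:elast} we take $G=\Re\tr\mathcal G$ and the kernel of Section \ref{sec:visco}. Under a real affine change of variables $x=Lx'+x_0$ both statements persist, with kernels $G\circ L$ and $|\det L|\,k\circ L$ and the same $\kappa$. It therefore suffices to consider domains near the unit ball $B$.

We need the potential of $B$. Let $J$ be any even kernel that is smooth away from the origin and homogeneous of degree $-1$. Then $\hat J$ is even, smooth away from the origin and homogeneous of degree $-2$. The section of $B$ by the plane $x\cdot e=t$ has area $\pi(1-t^2)_+$, so Fourier inversion in polar coordinates gives $J*\chi_B=p_J+w_J$, where
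\begin{equation}\label{eq:ball}
p_J(x)=\frac1{8\pi}\int_{\Sp^2}\hat J(e)\big(1-(x\cdot e)^2\big)de,\qquad
w_J(x)=\frac1{8\pi}\int_{\Sp^2}\hat J(e)\big((x\cdot e)^2-1\big)_+de.
\end{equation}
The function $w_J$ vanishes in $B$. For $|x|>1$ the set $\{e:|x\cdot e|>1\}$ has area $4\pi(1-1/|x|)$, and so
\begin{equation}\label{eq:w}
|w_J(x)|\le \|\hat J\|_{L^\infty(\Sp^2)}\,(|x|-1)(|x|^2-1).
\end{equation}

Suppose now that the bounded domains $\Omega_n$ satisfy (i) and (ii), that none of them is an ellipsoid, and that $|\Omega_n\triangle B|\to0$. We derive a contradiction in four steps. The letter $c$ denotes positive constants independent of $n$. We twice use the fact that, for large $n$,
\begin{equation}\label{eq:poly}
\sup_B|q|\le c\int_{\Omega_n\cap B}|q|\,dx\qquad\mbox{for all polynomials $q$ of degree at most two.}
\end{equation}
This follows from the equivalence of norms in finite dimensions, since $|B\setminus\Omega_n|\to0$.

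\medskip
\noindent
{\it Step 1: confinement.} We have $|G*\chi_{\Omega_n}-G*\chi_B|\le c|\Omega_n\triangle B|^{2/3}$ in all of $\R^3$. Let $p_n$ be the polynomial that equals $G*\chi_{\Omega_n}$ in $\Omega_n$. Then $p_n-p_G-w_G\to0$ uniformly on $\Omega_n$. By \eqref{eq:poly} the coefficients of $p_n$ converge to those of $p_G$. Hence
\[
\sup_{x\in\Omega_n}\frac{w_G(x)}{1+|x|^2}\to0.
\]
Since $\hat G>0$, this quotient is bounded below by a positive constant on $\{|x|\ge1+\eta\}$, for each $\eta>0$. It follows that
\begin{equation}\label{eq:conf}
\sup_{x\in\Omega_n}|x|\to1.
\end{equation}

\medskip
\noindent
{\it Step 2: normalization.} By \eqref{eq:conf} the moments of $\Omega_n$ converge to those of $B$. After affine changes of variables that converge to the identity, we may assume that $|\Omega_n|=|B|$, that the centroid of $\Omega_n$ is $0$, and that $\int_{\Omega_n}x\otimes x\,dx$ is a multiple of the identity. We still have \eqref{eq:conf} and $|\Omega_n\triangle B|\to0$, and we may assume $\Omega_n\subset 2B$. Denote the transformed kernels by $G_n$ and $k_n$, and put $J_n(z)=k_n(z)|z|^2$ and $J(z)=k(z)|z|^2$. Then $\hat G_n\to\hat G$ and $\hat J_n\to\hat J$ uniformly on $\Sp^2$. Define
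\[
\rho_n=\chi_{\Omega_n}-\chi_B,\qquad \varepsilon_n^2=\int\rho_n\,(|x|^2-1)\,dx=\int|\rho_n|\,\big||x|^2-1\big|\,dx.
\]
Then $\varepsilon_n\to0$, and $\varepsilon_n>0$ because $\Omega_n$ is not an ellipsoid. The normalization means that
\begin{equation}\label{eq:mom}
\int\rho_nq\,dx=\tfrac16(\Delta q)\,\varepsilon_n^2\qquad\mbox{for all polynomials $q$ of degree at most two.}
\end{equation}

In the Appendix we show that $\nu_n=\rho_n/\varepsilon_n$ satisfies
\begin{equation}\label{eq:compact}
\int|\nu_n|\,dx\le c\qquad\mbox{and}\qquad\int_{|\xi|>R}\frac{|\hat\nu_n|^2}{|\xi|^2}\,d\xi\le\frac cR\quad\mbox{for all }R>0.
\end{equation}
Along a subsequence, $\nu_n$ therefore converges weakly to a finite real measure $\nu$, and $\hat\nu_n\to\hat\nu$ pointwise and boundedly. With the tail estimate in \eqref{eq:compact} we obtain
\begin{equation}\label{eq:strong}
\hat\nu_n\to\hat\nu\qquad\mbox{in }L^2(\R^3,|\xi|^{-2}d\xi).
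\end{equation}
The mass of $|\nu_n|$ on $\{||x|^2-1|>\eta\}$ is at most $\varepsilon_n/\eta$, so $\nu$ is supported on $\partial B$. By \eqref{eq:mom} it annihilates all polynomials of degree at most two.

\medskip
\noindent
{\it Step 3: condition (ii) implies $\nu\ne0$.} With our normalization, \eqref{eq:sym} becomes
\[
\int_{\Omega_n}J_n*\chi_{\Omega_n}\,dx=\frac{2\kappa}3\int_{\Omega_n}|x|^2dx.
\]
We have $p_{J_n}(0)=\int_BJ_n\,dx=\kappa/2$, and then \eqref{eq:ball} gives $\Delta p_{J_n}=-\kappa$. Therefore
\[
\int_BJ_n*\chi_B\,dx=\frac{2\kappa}5|B|=\frac{2\kappa}3\int_B|x|^2dx.
\]
We subtract these two relations and use \eqref{eq:mom} to get
\[
\int\rho_n\,(J_n*\rho_n)\,dx=\frac{2\kappa}{3}\varepsilon_n^2-2\int\rho_n\,(p_{J_n}+w_{J_n})\,dx=\kappa\,\varepsilon_n^2-2\int\rho_nw_{J_n}\,dx.
\]
By \eqref{eq:w} and \eqref{eq:conf} the last integral is $o(\varepsilon_n^2)$. Dividing by $\varepsilon_n^2$ and using \eqref{eq:strong}, we find
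\[
\frac1{(2\pi)^3}\int\hat J\,|\hat\nu|^2d\xi=\kappa\ne0.
\]

\medskip
\noindent
{\it Step 4: condition (i) implies $\nu=0$.} By (i) and \eqref{eq:ball}, the function $G_n*\nu_n$ coincides on $\Omega_n\cap B$ with a polynomial $q_n$ of degree at most two. By \eqref{eq:strong} its gradient converges in $L^2(\R^3)$ to that of $G*\nu$. Sobolev's inequality then gives $G_n*\nu_n\to G*\nu$ in $L^6(\R^3)$. According to \eqref{eq:poly} a subsequence of $q_n$ converges, and so $G*\nu$ is a polynomial of degree at most two in $B$.

For $0<t<1$ let $\nu^t$ be the image of $\nu$ under $x\mapsto tx$. This measure has compact support in $B$ and annihilates polynomials of degree at most two. Hence
\[
0=\int G*\nu\;d\nu^t=\frac1{(2\pi)^3}\int\hat G(\xi)\,\hat\nu(\xi)\,\overline{\hat\nu(t\xi)}\,d\xi,
\]
where the second equality follows by mollifying $\nu^t$. Dilations act continuously on $L^2(\R^3,|\xi|^{-2}d\xi)$. Letting $t\to1$ we obtain $\int\hat G\,|\hat\nu|^2d\xi=0$, and thus $\nu=0$.

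\medskip
\noindent
Steps 3 and 4 contradict each other, and we have proved the following.

\begin{theorem}\label{thm:local}
Let $E\subset\R^3$ be an ellipsoid. Consider either problem \eqref{eq:main}, with any $\Theta<\pi$ and $A_1-A$ invertible, or problem \eqref{eq:elast}, with any real or complex tensor satisfying \eqref{eq:C}. There is $\delta>0$, depending only on $E$ and the background, such that every bounded domain $\Omega$ with the uniformity property and with $|\Omega\triangle E|<\delta$ is an ellipsoid.
\end{theorem}

\noindent
We do not know whether the smallness assumption can be removed for all of these media. For problem \eqref{eq:main} in $\R^3$ the only case left open is $2\pi/3<\Theta<\pi$.

\section*{Appendix}

It remains to prove \eqref{eq:compact}. We drop the index $n$ and use only that $\rho$ is real, that $|\rho|\le1$, and that $\rho$ vanishes outside $2B$. For $e\in\Sp^2$ let
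\[
\psi(e)=\int_0^\infty|\rho(re)|\,r\,dr,\qquad \beta(e)=\int_0^\infty|\rho(re)|\,|r^2-1|\,r^2dr,
\]
so that $\int_{\Sp^2}\beta\,de=\varepsilon^2$. For $s>0$ consider the set $\{r>0:r|r^2-1|\le s\}$. Its points with $r\le1/2$ satisfy $r\le4s/3$, and its points with $r\ge1/2$ satisfy $|r^2-1|\le2s$. Its measure with respect to $r\,dr$ is therefore at most $s/3+2s\le3s$. Splitting the integral for $\psi$ over this set and its complement, we get $\psi\le3s+\beta/s$. Optimizing in $s$ gives $\psi^2\le12\beta$, and so
\[
\|\psi\|^2_{L^2(\Sp^2)}\le12\,\varepsilon^2.
\]
In particular $\int|\rho|\,dx\le2\int_{\Sp^2}\psi\,de\le c\,\varepsilon$, which is the first estimate in \eqref{eq:compact}.

Next let $g\in H^1(\R^3)$ be smooth and tend to zero at infinity. For every $r>0$,
\[
r^2|g(re)|^2\le2\int_0^\infty|g(se)|\,|\nabla g(se)|\,s^2ds.
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\int\rho\,g\,dx\Big|^2\le\Big(\int_{\Sp^2}\psi(e)\,\sup_{r>0}r|g(re)|\,de\Big)^2\le24\,\varepsilon^2\,\|g\|_{L^2}\|\nabla g\|_{L^2}.
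\]
We apply this to the function $g$ whose Fourier transform equals $\hat\rho$ for $|\xi|\le R$ and vanishes elsewhere. Then $\int\rho\,g\,dx=\|g\|_{L^2}^2$ and $\|\nabla g\|_{L^2}\le R\|g\|_{L^2}$, so that
\[
\frac1{(2\pi)^3}\int_{|\xi|\le R}|\hat\rho|^2d\xi\le24\,\varepsilon^2R.
\]
Summation over the shells $2^jR<|\xi|\le2^{j+1}R$, $j\ge0$, gives the second estimate in \eqref{eq:compact}.

\end{document}
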